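\documentclass[10pt,reqno]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}

\begin{LARGE}
\centerline{Larger uniform exponents for a number and its cube}
\centerline{and for points of polynomial curves}
\end{LARGE}

\vskip+1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction and main results}

\subsection{Irrationality measure functions and uniform exponents}

Let $f$ be a polynomial with rational coefficients of degree $d\ge 2$, and let $\xi$ be a transcendental real number. Writing $\|x\|$ for the distance from $x$ to $\mathbb{Z}$, we attach to the point $(\xi,f(\xi))$ the functions
$$
\psi(t)=\min_{0<q\le t}\max\bigl(\|q\xi\|,\|qf(\xi)\|\bigr),\qquad
\psi^*(t)=\min_{0<\max(|x_1|,|x_2|)\le t}\|x_1\xi+x_2f(\xi)\|,
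$$
where $q,x_1,x_2$ are integers. The uniform exponent $\hat\omega$ is the supremum of all $\gamma$ for which $t^\gamma\psi(t)$ stays bounded as $t\to\infty$. The exponent $\hat\omega^*$ is defined in the same way from $\psi^*$. Dirichlet's theorem gives $\hat\omega\ge\frac12$ and $\hat\omega^*\ge2$. By a theorem of Jarn\'{\i}k \cite{j},
\begin{equation}\label{ja}
\hat\omega=1-\frac1{\hat\omega^*},
\end{equation}
so it is enough to study $\hat\omega^*$. We denote by $\Omega(f)$ the set of values of $\hat\omega^*$ at all transcendental $\xi$.

\subsection{Uniform approximation to a number and its cube}

Let $f(T)=T^3$. Lozier and Roy \cite{LR} proved that in this case
$$
\hat\omega\le\frac{2(9+\sqrt{11})}{35}=0.7038^+ .
$$
In the opposite direction, Moshchevitin \cite{M} constructed a transcendental $\xi$ with
\begin{equation}\label{old}
\hat\omega^*\ge\frac{4+\sqrt7}{3}=2.2152^+,\qquad\text{that is}\qquad \hat\omega\ge\frac{\sqrt7-1}{3}=0.5485^+ ,
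\end{equation}
and left open the question whether any larger value occurs. We show that a whole interval of larger values does.

\begin{thm}\label{T1}
Let $f(T)=T^3$. For every $\omega$ with
$$
2<\omega\le\frac{31+\sqrt{345}}{22}=2.2533^+
$$
there is a transcendental $\xi$ for which $\hat\omega^*=\omega$.
\end{thm}

By (\ref{ja}), the uniform exponent $\hat\omega$ of simultaneous approximation to $(\xi,\xi^3)$ therefore takes every value in the range
$$
\frac12<\hat\omega\le\frac{\sqrt{345}-3}{28}=0.5562^+ .
$$
We do not improve the upper bound of \cite{LR}, and the supremum of $\Omega(T^3)$ remains unknown.

\subsection{General results about polynomial curves}

For an arbitrary $f$ of degree $d\ge3$, the main theorem of \cite{M} provides a transcendental $\xi$ with $\hat\omega^*\ge\omega_d$. Here $\omega_3$ is the first constant in (\ref{old}), the sequence $\omega_d$ is decreasing, and
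$$
\omega_d=2+\frac{3}{4d}+O\left(\frac1{d^2}\right).
$$
Our second theorem replaces $\omega_d$ by a constant which is independent of the degree and exceeds even $\omega_3$.

\begin{thm}\label{T2}
Let $f\in\mathbb{Q}[T]$ have degree $d\ge3$. For every $\omega$ with
$$
2<\omega\le1+\sqrt{\frac32}=2.2247^+
$$
there is a transcendental $\xi$ for which $\hat\omega^*=\omega$.
\end{thm}

The corresponding range for $\hat\omega$ is $\frac12<\hat\omega\le3-\sqrt6=0.5505^+$. For higher powers we obtain more, and the bound now increases with the degree, tending to $1+\sqrt2=2.4142^+$.

\begin{thm}\label{T3}
Let $f(T)=T^d$ with $d\ge4$. There is a transcendental $\xi$ for which
$$
\hat\omega^*\ge\frac{11+\sqrt{57}}8=2.3187^+\quad\text{if } d=4,\qquad\quad
\hat\omega^*\ge1+\sqrt{2-\frac1d}\quad\text{if } d\ge5 .
$$
\end{thm}

\noindent
{\bf Remark.} For the parabola the extremal problem is solved. Davenport and Schmidt \cite{DS} proved that $\Omega(T^2)\subset\left[2,\frac{3+\sqrt5}2\right]$. Roy showed that the right endpoint is attained \cite{r1} and that $\Omega(T^2)$ is dense in this interval \cite{r2}. Other conics are treated in \cite{r3}.

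\subsection{Idea of the construction}

The general scheme is taken from \cite{M}. If $\xi$ is very close to a fraction $r=\frac pq$, then the rational lines through the point $(r,f(r))$ make $\psi^*(t)$ small on a long interval of $t$. One more line $W$ is needed to link this interval with the one produced by the next fraction $r'=\frac{p'}{q'}$. What is new here is the construction of $W$ and $r'$.

In \cite{M} the fractions $r$ and $r'$ are neighbouring convergents of $\xi$. We give up this requirement. In the proofs of Theorems \ref{T1} and \ref{T2} the difference $r'-r$ has a large numerator, and this has three consequences.

\noindent
1. The height of $W$ can be made as small as is possible for a line which passes near $(r',f(r'))$ and misses $(r,f(r))$. This is also why we obtain exact values of $\hat\omega^*$.

\noindent
2. The link comes from a polynomial identity with several free parameters (Lemma \ref{Lid}), of the kind familiar from the Richaud--Degert solutions of Pell's equation. The parameters suffice both to make $W$ integral and to cancel the main term of its value at $r'$.

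\noindent
3. For the cube, we let one of the parameters have an auxiliary prime denominator. This makes the cancellation more precise.

\subsection{Structure of the paper}

Section 2 reduces all three theorems to the construction of a single link. It then gives the simplest link, which proves Theorem \ref{T3}, and records the identity used later. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. The constructions in these two sections are independent of each other. Apart from Roth's theorem, which gives transcendence, we use only Minkowski's theorem on linear forms and elementary number theory.

\section{Simple construction and general scheme}

An invertible rational linear transformation of the vector $(1,\xi,f(\xi))$ does not change $\hat\omega^*$. Hence $\Omega(f)$ is invariant under the substitutions
\begin{equation}\label{subst}
f(T)\longmapsto e_1f(e_2T+e_3)+e_4T+e_5,\qquad e_i\in\mathbb{Q},\quad e_1e_2\ne0 .
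\end{equation}
In this section $f\in\mathbb{Z}[T]$ has degree $d\ge3$ and leading coefficient $c_d$. We identify a vector $X=(x_0,x_1,x_2)$ with the polynomial
$$
X(T)=x_0+x_1T+x_2f(T)
$$
and put $|X|=\max|x_j|$. The fractions $r=\frac pq$ and $r'=\frac{p'}{q'}$ are always reduced, with positive denominators. We work in a fixed compact interval $I$ of positive length. The constants in the symbols $\ll$, $\asymp$, $O$ may depend on $f$, $I$ and the fixed exponents, but never on $r$.

\subsection{Vectors attached to a rational point}

Put $f_j=f^{(j)}/j!$. For $r=\frac pq\in I$ the numbers
\begin{equation}\label{Phi}
\Phi_j=q^{d-j}f_j(r)\quad\text{are integers, and}\quad \Phi_j\equiv\binom djc_d\,p^{d-j}\pmod q .
\end{equation}
As in \cite{M}, we use the integer vectors
\begin{equation}\label{AB}
A(T)=qT-p,\qquad B(T)=q^df(T)-\Phi_0-\Phi_1A(T)=q^d\sum_{j=2}^df_j(r)(T-r)^j .
\end{equation}
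In coordinates $B=(p\Phi_1-\Phi_0,\,-q\Phi_1,\,q^d)$, so $|B|\ll q^d$.

\begin{lemma}\label{Lup}
Let $\omega>2$ and $\mu\ge d\omega$. If $\xi,r\in I$ and $|\xi-r|\ll q^{-\mu}$, then
$$
\psi^*(t)\ll t^{-\omega}\qquad\text{for}\qquad q\le t\ll q^{(2\mu-d)/\omega}.
$$
\end{lemma}

\begin{proof}
Fix a constant $C\ge1+\max_I|f'|$ such that $|B|\le Cq^d$.

If $q\le t\le Cq^{d-1}$, then $\psi^*(t)\le|A(\xi)|\ll q^{1-\mu}\ll t^{-\omega}$, because $\mu-1\ge(d-1)\omega$.

If $Cq^{d-1}\le t\le Cq^d$, we apply Minkowski's theorem to the linear forms $X(r)$, $X'(r)$, $x_2$, whose determinant is $1$. It gives a non-zero $X\in\mathbb{Z}^3$ with
$$
|X(r)|<q^{-d},\qquad |X'(r)|\le\frac{Cq^d}{t},\qquad |x_2|\le\frac tC .
$$
Since $q^dX(r)\in\mathbb{Z}$, we have $X(r)=0$, and so $(x_1,x_2)\neq(0,0)$. Also $|x_1|\le q+|f'(r)|\,t/C\le t$. Therefore
$$
\psi^*(t)\le|X(\xi)|\ll\frac{q^{d-\mu}}t+tq^{-2\mu}\ll\frac{q^{d-\mu}}t\ll t^{-\omega},
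$$
the last step following from $t^{\omega-1}\ll q^{d\omega-d}\le q^{\mu-d}$.

Finally, if $Cq^d\le t\ll q^{(2\mu-d)/\omega}$, then $\psi^*(t)\le|B(\xi)|\ll q^{d-2\mu}\ll t^{-\omega}$.
\end{proof}

\begin{lemma}\label{Llow}
Suppose that $f''$ has no zeros in $I$ and that $\mu\ge2d$. Let $\xi,r\in I$, where $|\xi-r|\asymp q^{-\mu}$ and $q$ is large and coprime to $(d-1)c_d$. Then for a sufficiently small constant $\varepsilon>0$ we have
$$
\psi^*(\varepsilon q^{\mu-d})\gg q^{d-2\mu}.
$$
\end{lemma}

\begin{proof}
Let $X\in\mathbb{Z}^3$ and $0<\max(|x_1|,|x_2|)\le\varepsilon q^{\mu-d}$. Then $X'$ and $X''$ are $O(\varepsilon q^{\mu-d})$ on $I$.

If $X(r)\ne0$, then $|X(r)|\ge q^{-d}$, and so $|X(\xi)|\ge\frac12q^{-d}$. If $X(r)=0$ and $X'(r)\ne0$, then $|X'(r)|\ge q^{1-d}$, and so $|X(\xi)|\gg q^{1-d-\mu}$. Both bounds are stronger than required.

In the remaining case $X$ is proportional to $B$. By (\ref{Phi}) we have $p\Phi_1-\Phi_0\equiv(d-1)c_dp^d\pmod q$, so $B$ is primitive. Hence $|X(\xi)|\ge|B(\xi)|\gg q^{d-2\mu}$.
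\end{proof}

\subsection{Construction of the number $\xi$ from links}

\begin{lemma}\label{Llink}
Let $\omega>2$, $\mu\ge d\omega$, and let $\mathcal R\subset\mathbb{Q}$ be dense in $\mathbb{R}$. Suppose that for every $r=\frac pq\in\mathcal R\cap I$ with $q$ large enough there are $r'=\frac{p'}{q'}\in\mathcal R$ and a non-zero $W\in\mathbb{Z}^3$ such that
\begin{equation}\label{link}
|r'-r|\asymp q^{-\mu},\qquad |W|\ll q^{(2\mu-d)/\omega},\qquad |W(r')|\ll (q')^{-\omega}.
\end{equation}
Then there is a transcendental $\xi$ with $\hat\omega^*\ge\omega$.

Suppose in addition that $f''$ has no zeros in $I$, that the denominators of all elements of $\mathcal R$ are coprime to $(d-1)c_d$, and that
\begin{equation}\label{mu}
\mu=d\cdot\frac{\omega-1}{\omega-2},\qquad\text{or equivalently}\qquad\frac{2\mu-d}{\omega}=\mu-d .
\end{equation}
Then $\hat\omega^*=\omega$ for this $\xi$.
\end{lemma}

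\begin{proof}
From $|r'-r|\ge\frac1{qq'}$ we get $q'\gg q^{\mu-1}$. Start with $r_1\in\mathcal R$ near the centre of $I$ and with a large denominator, and put $r_{\nu+1}=r_\nu'$. The fractions $r_\nu=\frac{p_\nu}{q_\nu}$ stay in $I$ and converge to a number $\xi$ with $|\xi-r_\nu|\asymp q_\nu^{-\mu}$. As $\mu>2$, this number is transcendental by Roth's theorem \cite{Roth}.

Let $W_\nu$ be the vector corresponding to $r_\nu$. We have $|W_\nu|\ll q_\nu^{\mu-1}\ll q_{\nu+1}$, whence
$$
|W_\nu(\xi)|\ll|W_\nu(r_{\nu+1})|+q_{\nu+1}^{1-\mu}\ll q_{\nu+1}^{-\omega}.
$$
In particular the polynomial $W_\nu$ is not constant for large $\nu$. Let $q_\nu\le t<q_{\nu+1}$. If $t\le|W_\nu|$, then $\psi^*(t)\ll t^{-\omega}$ by Lemma \ref{Lup}. Otherwise $\psi^*(t)\le|W_\nu(\xi)|\ll t^{-\omega}$. Thus $\hat\omega^*\ge\omega$.

Under the additional assumptions, Lemma \ref{Llow} gives $\psi^*(t)\gg t^{-\omega}$ at the points $t=\varepsilon q_\nu^{\mu-d}$. So $\hat\omega^*\le\omega$.
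\end{proof}

The number $\mu$ from (\ref{mu}) satisfies $\mu\ge d\omega$ whenever $2<\omega\le\frac{3+\sqrt5}2$. This covers the ranges of Theorems \ref{T1} and \ref{T2}.

\subsection{Proof of Theorem \ref{T3}}

Let $f(T)=T^d$, $I=[1,2]$, $\mathcal R=\mathbb{Q}$, $\omega>2$ and $\mu=d\omega$. Given $r=\frac pq\in I$, we have $p^{d-1}q^d\ll q^\mu$. So there is a positive integer $Q\asymp q^\mu$ with
$$
Q\equiv d-2\pmod{p^{d-1}},\qquad Q\equiv-2\pmod{q^d}.
$$
Put $S=1+\frac2Q$, $r'=rS$ and
$$
W(T)=\frac{2(Q-d+2)}{p^{d-1}}\,T^d-\frac{Q+2}{q^d}\,\bigl(dqT-(d-2)p\bigr).
$$
Then $W$ is a non-zero integer vector, $|W|\ll q^{\mu-d+1}$ and $|r'-r|\asymp q^{-\mu}$. As $q$ divides $Q+2$, we have $q'\le Q$. Next,
$$
W(r')=\frac{2pS}{q^d}\Bigl((Q-d+2)S^{d-1}-Q-d\Bigr).
$$
Substituting
$$
S^{d-1}=1+\frac{2(d-1)}{Q}+\frac{2(d-1)(d-2)}{Q^2}+O(Q^{-3}),
$$
we find that the bracket is $O(Q^{-2})$. So $|W(r')|\ll q^{1-d}Q^{-2}$, and (\ref{link}) holds provided that
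\begin{equation}\label{mon}
d\omega^2-(3d-1)\omega+d\le0\qquad\text{and}\qquad d\omega(\omega-2)\le d-1 .
\end{equation}
For $d=4$ and $\omega=\frac{11+\sqrt{57}}8$ the first condition is an equality, and $4\omega(\omega-2)<2.96$. For $d\ge5$ and $\omega=1+\sqrt{2-1/d}$ the second condition is an equality. The first then reads $\omega\ge2+\frac1{d-1}$, which is true because $\omega>\frac94$. Lemma \ref{Llink} completes the proof. $\Box$

\vskip+0.2cm
For $d=3$ the conditions (\ref{mon}) give exactly the bound (\ref{old}). To go beyond it we need a different link.

\subsection{An identity}

\begin{lemma}\label{Lid}
For arbitrary numbers $b,\theta,s,v,y$ put
\begin{equation}\label{par}
k=s+\theta v,\qquad u=2\theta-b-yv,\qquad \alpha=\theta^2-yk,\qquad Q=k-uv .
\end{equation}
Then
\begin{equation}\label{id}
Q=s+(b-\theta)v+yv^2,\qquad Q^2+uQv+\alpha v^2=kQ+\alpha v^2=s^2+bkv .
\end{equation}
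\end{lemma}

\begin{proof}
Only the last equality needs checking. The terms containing $y$ cancel, and we are left with $(s+\theta v)(s-\theta v)+bkv+\theta^2v^2=s^2+bkv$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $f(T)=T^3$ and $I=[1,2]$. Let $\mathcal R$ be the set of fractions whose numerator and denominator are both coprime to $210$. Put
$$
\omega_0=\frac{31+\sqrt{345}}{22},\qquad \eta=\frac{\sqrt{345}-11}{16}=0.4733^+ .
$$
These numbers satisfy
\begin{equation}\label{eta}
3\cdot\frac{\omega_0-1}{\omega_0-2}=12+6\eta,\qquad (6+3\eta)(7-3\omega_0)=\omega_0-\eta .
\end{equation}
Fix $\omega\in(2,\omega_0]$ and define $\mu$ by (\ref{mu}). For $r=\frac pq\in\mathcal R\cap I$ with $q$ large, put
\begin{equation}\label{V}
V=q^{\mu/2}\ge q^{6+3\eta}.
\end{equation}
By Lemma \ref{Llink} it is enough to find $r'$ and $W$ satisfying (\ref{link}). Congruences modulo $n$ will also be used for rational numbers whose denominators are coprime to $n$.

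\subsection{Choice of the parameter $\theta$}

Consider the polynomials
$$
P(\theta)=\theta^2-10\theta+27,\qquad R(\theta)=(9-2\theta)P(\theta)^2+2\theta(\theta-3)(\theta-6),
$$
$$
\Pi(\theta)=\theta(\theta-1)(\theta-2)P(\theta)R(\theta).
$$

\begin{lemma}\label{Ltheta}
For $q$ large enough there are a prime $h\asymp q^\eta$ not dividing $210pq$ and an integer $a$ with $h<a<2h$, such that $\Pi\left(\frac ah\right)$ is invertible modulo $pq$.
\end{lemma}

\begin{proof}
Let $n$ be the number of prime divisors of $pq$, so that $n=O(\log q/\log\log q)$. The interval $[q^\eta,2q^\eta]$ contains more than $n+4$ primes, and we can choose $h$ there.

The polynomial $\Pi$ has degree $10$ and leading coefficient $-2$. Each prime $\ell\mid pq$ is at least $11$ and excludes $\rho_\ell\le10$ residue classes of $a$ modulo $\ell$. By inclusion--exclusion, the number of admissible $a$ is
$$
(h-1)\prod_{\ell\mid pq}\left(1-\frac{\rho_\ell}{\ell}\right)+O(11^n).
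$$
The product is at least $11^{-n}$, and $11^n=q^{o(1)}$. So this number is positive.
\end{proof}

We fix $\theta=\frac ah\in(1,2)$ and use (\ref{par}) with $b=s=1$ and $y=m-k$, where $m$ is a new variable. Thus
\begin{equation}\label{par3}
k=1+\theta v,\qquad y=m-k,\qquad u=2\theta-1-yv,\qquad \alpha=\theta^2-yk
\end{equation}
are polynomials in $m$ and $v$ over $\mathbb{Z}[1/h]$, and
\begin{equation}\label{der}
\frac{\partial u}{\partial v}=\theta v-y,\qquad \frac{\partial \alpha}{\partial v}=\theta(k-y).
\end{equation}

\subsection{About the congruence conditions}

\begin{lemma}\label{Lcong}
There are a rational number $m$ with $|m|\ll q^{3-\eta}$ and a positive integer $v\asymp V$ divisible by $210h$, such that $u$ and $\alpha$ are integers and
\begin{equation}\label{cong}
p^3\mid\alpha,\qquad pq^2\mid 9u-3\alpha,\qquad q^3\mid 27-9u+2\alpha .
\end{equation}
\end{lemma}

\begin{proof}
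We first consider two special points $(m_1,v_1)$ and $(m_2,v_2)$. They are determined by the relation $m=y+k$ and the values
$$
v_1=\frac{2\theta-1}{\theta(1-\theta)},\qquad y_1=\theta(1-\theta),\qquad k_1=1+\theta v_1=\frac{\theta}{1-\theta},
$$
$$
v_2=\frac{10-2\theta}{P(\theta)},\qquad y_2=-P(\theta),\qquad k_2=1+\theta v_2=\frac{27-\theta^2}{P(\theta)} .
$$
By Lemma \ref{Ltheta} all these numbers have denominators coprime to $pq$. Write $G=27-9u+2\alpha$. From (\ref{par3}) and (\ref{der}) we get
$$
u=\alpha=0,\qquad \frac{\partial\alpha}{\partial v}=\frac{\theta^3(2-\theta)}{1-\theta}\qquad\text{at }(m_1,v_1),
$$
$$
u=9,\quad\alpha=27,\quad G=0,\qquad \frac{\partial G}{\partial v}=-\frac{R(\theta)}{P(\theta)}\qquad\text{at }(m_2,v_2).
$$
Both derivatives are invertible modulo $pq$.

Choose an integer $j$ with $0\le j<pq^2$ such that
$$
m=-\theta^2+\frac jh\qquad\text{satisfies}\qquad m\equiv m_1\pmod p,\qquad m\equiv m_2\pmod{q^2}.
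$$
Then $|m|\ll q^{3-\eta}$. With this $m$ fixed, we impose conditions on $v$.

\vskip+0.2cm
\noindent
{\bf Modulo $p^3$.} We have $\alpha(m,v_1)\equiv0\pmod p$. By Hensel's lemma there is a residue class of $v$ modulo $p^3$ on which $v\equiv v_1\pmod p$ and $\alpha\equiv0\pmod{p^3}$. On this class $u\equiv0\pmod p$.

\vskip+0.2cm
\noindent
{\bf Modulo $q^3$.} We have $G(m,v_2)\equiv0\pmod{q^2}$. So there is a residue class of $v$ modulo $q^3$ on which $v\equiv v_2\pmod{q^2}$ and $G\equiv0\pmod{q^3}$. On this class $9u-3\alpha\equiv0\pmod{q^2}$.

\vskip+0.2cm
\noindent
{\bf Modulo $h^3$.} Let $v=hx$ with $x\in\mathbb{Z}$. Then $k=1+ax$ is an integer, and
$$
h^2\alpha=a^2+(a^2-hj)k+h^2k^2,\qquad hu=2a-h+(a^2-hj+h^2k)x .
$$
The linear congruence $(a^2-hj)(1+ax)\equiv-a^2\pmod{h^2}$ determines a residue class of $x$ modulo $h^2$, and on this class $\alpha\in\mathbb{Z}$. Reducing the congruence modulo $h$ we get $ax\equiv-2$. Hence $hu\equiv a(2+ax)\equiv0\pmod h$, and $u\in\mathbb{Z}$ as well.

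\vskip+0.2cm
Together with $210\mid v$, these conditions define a residue class of $v$ modulo $210h^3p^3q^3$. By (\ref{V}) this modulus is $O(V)$, so the class contains a positive integer $v\asymp V$.
\end{proof}

\subsection{Vector $W$ and the end of the proof}

With $m$ and $v$ from Lemma \ref{Lcong} and $Q=k-uv$, put
$$
W(T)=\frac{\alpha}{p^3}\,T^3+\frac{9u-3\alpha}{pq^2}\,T+\frac{27-9u+2\alpha}{q^3},\qquad
r'=\frac pq\cdot\frac{Q+3v}{Q}.
$$
By (\ref{cong}) the vector $W$ is integral. The integers $k$, $Q$ and $Q+3v$ are congruent to $1$ modulo $210$, so $r'\in\mathcal R$.

We have $k\asymp V$ and $m=o(V)$. So (\ref{par3}) and (\ref{id}) give
$$
|y|\asymp V,\qquad |u|\asymp|\alpha|\asymp V^2,\qquad |Q|\asymp V^3 .
$$
It follows that
\begin{equation}\label{size3}
|r'-r|\asymp V^{-2}=q^{-\mu},\qquad |W|\ll q^{\mu-3},\qquad q'\ll qV^3 .
\end{equation}
In view of (\ref{mu}), the first two conditions in (\ref{link}) are satisfied.

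Direct substitution shows that
$$
W\bigl(r(1+3z)\bigr)=\frac{27}{q^3}\bigl(1+uz+\alpha z^2+\alpha z^3\bigr).
$$
In particular $W\ne0$. Take $z=v/Q$ and write $D=1+kv$. By (\ref{id}),
$$
Q^3+uQ^2v+\alpha Qv^2+\alpha v^3=QD+v(D-kQ)=Q+v+kv^2=1+(2-\theta)v+mv^2 .
$$
Therefore
$$
|W(r')|=\frac{27\,|1+(2-\theta)v+mv^2|}{q^3|Q|^3}\ll q^{-\eta}V^{-7}.
$$
Finally, by (\ref{size3}), (\ref{V}) and (\ref{eta}),
$$
(q')^\omega\,|W(r')|\ll q^{\omega_0-\eta}\,V^{-(7-3\omega_0)}\le q^{\omega_0-\eta-(6+3\eta)(7-3\omega_0)}=1 .
$$
This is the third condition in (\ref{link}). The additional assumptions of Lemma \ref{Llink} also hold, because $f''\neq0$ on $I$ and all denominators in $\mathcal R$ are odd. Theorem \ref{T1} follows. $\Box$

\section{Proof of Theorem \ref{T2}}

Every cubic polynomial is reduced to $T^3$ by a substitution (\ref{subst}). So for $d=3$ the result follows from Theorem \ref{T1}, and we assume that $d\ge4$. Write $\omega=2+\delta$ and define $\mu$ by (\ref{mu}). The hypothesis $0<\delta\le\sqrt{3/2}-1$ gives
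\begin{equation}\label{delta}
8+4\delta-\frac2\delta\le0,\qquad \delta<0.225,\qquad \mu=d\left(1+\frac1\delta\right)>5.4\,d .
\end{equation}

\subsection{Normalisation of $f$ and generalised derivatives}

By (\ref{subst}) we may assume that $f(T)=T^2+c_3T^3+\dots+c_dT^d$. Let $g$ be the monic squarefree polynomial with the same roots as $f_2$. Take a positive integer $K$ divisible by $d!$, by the denominators of all $c_j$, and by the numerators of $c_d$ and of the discriminant of $g$. Replace $f(T)$ by $K^{-4}f(K^2T)$, keeping the notation $c_d$, $g$ for the new polynomial. Then the following holds.

\vskip+0.2cm
\noindent
({\bf i}) $f\in T^2+KT^3\,\mathbb{Z}[T]$, and every prime divisor of $d!\,c_d$ divides $K$.

\vskip+0.1cm
\noindent
({\bf ii}) For every prime $\ell\nmid K$, the polynomial $g$ lies in $\mathbb{Z}_\ell[T]$ and has no multiple roots modulo $\ell$.

\vskip+0.2cm
The polynomial $f_3^2-f_2f_4$ is not zero, since $\binom d3^2>\binom d2\binom d4$. Let $I$ be a compact interval on which neither this polynomial nor $f_2$ vanishes. Let $\mathcal R$ be the set of fractions with denominator coprime to $K$. The additional assumptions of Lemma \ref{Llink} are then satisfied, and it remains to construct a link (\ref{link}).

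Let $r=\frac pq\in\mathcal R\cap I$ with $q$ large, and put $V=q^{\mu/2}$. By (\ref{Phi}) and ({\bf i}), the numbers $\Phi_0$ and $\Phi_2$ are coprime to $q$, and $\Phi_2\equiv q^{d-2}\pmod K$. Thus $K$, $q$, $\Phi_2$ are pairwise coprime. Also $|\Phi_2|\asymp q^{d-2}$. Put
$$
b=\frac{f_3(r)}{f_2(r)}=\frac{q\Phi_3}{\Phi_2},\qquad c=\frac{f_4(r)}{f_2(r)}=\frac{q^2\Phi_4}{\Phi_2},\qquad\gamma=b^2-c .
$$
Then $b,c=O(1)$ and $|\gamma|\asymp1$. Write $b=\frac a\Delta$ in lowest terms with $\Delta>0$, so that $q\mid a$ and $\Delta\mid\Phi_2$. Put $\Gamma=\gamma\Delta^2$.

\begin{lemma}\label{Lloc}
The number $\Gamma$ is an integer divisible by $q$. Every prime divisor of $\Phi_2$ divides $\Delta$. The integers $a^2-\Gamma$ and $\Phi_2/\Delta$ are coprime.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime divisor of $\Phi_2$. Then $\ell\nmid Kq$, so $\ell>d$, $r\in\mathbb{Z}_\ell$ and $g(r)\equiv0\pmod\ell$. By ({\bf ii}) and Hensel's lemma,
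$$
f_2(T)=(T-\rho)^nF(T),\qquad \rho\in\mathbb{Z}_\ell,\quad\rho\equiv r\pmod\ell,\quad 1\le n\le d-2,
$$
where $F\in\mathbb{Z}_\ell[T]$ and $F(r)$ is a unit. From $3f_3=f_2'$ and $12f_4=f_2''$ we obtain
$$
3b\,(r-\rho)\equiv n,\qquad 12c\,(r-\rho)^2\equiv n(n-1)\pmod\ell .
$$
By the first congruence, $\Delta$ and $r-\rho$ have the same $\ell$-adic valuation. Hence $\ell\mid\Delta$, and $\ell$ divides $\Phi_2/\Delta$ only if $n\ge2$. By the second congruence, $a^2-\Gamma=c\Delta^2$ lies in $\mathbb{Z}_\ell$ and is a unit if $n\ge2$.

Finally, $\Gamma=q^2\Delta^2(\Phi_3^2-\Phi_2\Phi_4)/\Phi_2^2$. So no other prime can occur in the denominator of $\Gamma$, and $q\mid\Gamma$.
\end{proof}

\subsection{Vector $W$}

For integers $s,\kappa,\tau$ we use (\ref{par}) with $\theta=1$, $v=\Delta\kappa-s$ and $y=\tau/\Delta$. This gives
\begin{equation}\label{pard}
k=\Delta\kappa,\qquad \alpha=1-\tau\kappa,\qquad u=1+\alpha+\frac{s\tau-a}{\Delta},\qquad s^2y+\gamma k=\frac{s^2\tau+\Gamma\kappa}{\Delta}.
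\end{equation}
Put
$$
W=\frac1{q^d}\left(1+\frac uq\,A+\frac{\alpha}{q^2\Phi_2}\,B\right).
$$
This vector is not zero, because $W(r)=q^{-d}$. By (\ref{AB}), for $|z|\le1$ we have
\begin{equation}\label{Wz}
q^d\,W(r+z)=1+uz+\alpha z^2\bigl(1+bz+cz^2+O(|z|^3)\bigr).
\end{equation}

Take an integer $\lambda$ with $\lambda\Phi_0\equiv1\pmod{q^d}$, and put $u_0=\lambda q\Phi_1$, $\alpha_0=\lambda q^2\Phi_2$. We impose the conditions
\begin{align}
s\tau&\equiv a+\Delta(u_0-\alpha_0-1)&&\pmod{\Delta q^{d+1}},\label{C1}\\
\tau\kappa&\equiv1-\alpha_0&&\pmod{\Phi_2\,q^{d+2}},\label{C2}\\
\Delta\kappa&\equiv s&&\pmod K.\label{C3}
\end{align}

\begin{lemma}\label{Lint}
Let $s$ be coprime to $Kq\Phi_2$. Then the system {\rm(\ref{C1})--(\ref{C3})} has a solution $(\tau_0,\kappa_0)$. For every solution, $W\in\mathbb{Z}^3$, and $Q$ is an integer coprime to $K$.
\end{lemma}

\begin{proof}
Congruence (\ref{C1}) has a solution $\tau_0$. Its right hand side is congruent to $a$ modulo $\Delta$ and to $-\Delta$ modulo $q$. So $\tau_0$ is coprime to $\Delta q$, and by Lemma \ref{Lloc} it is coprime to $\Phi_2q$. We can therefore solve (\ref{C2}) and (\ref{C3}), whose moduli are coprime, for $\kappa$.

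For any solution, (\ref{pard}) shows that $u$ and $\alpha$ are integers with
$$
\alpha\equiv\alpha_0\pmod{\Phi_2q^{d+2}},\qquad u\equiv u_0\pmod{q^{d+1}}.
$$
Since $q^df=\Phi_0+\Phi_1A+B$, we get
$$
W=\lambda f+\frac{1-\lambda\Phi_0}{q^d}+\frac{u-u_0}{q^{d+1}}\,A+\frac{\alpha-\alpha_0}{q^{d+2}\Phi_2}\,B\in\mathbb{Z}^3 .
$$
By (\ref{C3}) we have $K\mid v$, and so $Q=k-uv\equiv s\pmod K$.
\end{proof}

\subsection{Choice of the parameters}

\begin{lemma}\label{Lpar}
There are a positive integer $s$ coprime to $Kq\Phi_2$ and a solution $(\tau,\kappa)$ of {\rm(\ref{C1})--(\ref{C3})} such that
\begin{equation}\label{small}
k\asymp sV,\qquad |s^2y+\gamma k|\ll sU,
\end{equation}
where one of the following holds:
$$
({\bf a})\quad s=1,\quad U=q^{d+1};\qquad\qquad
({\bf b})\quad s\ll\frac{q^{3d-3/2}}{V},\quad U=\frac{q^{4d+1/2}}{V}.
$$
In both cases $U\ge1$ and $U=o(V)$.
\end{lemma}

\begin{proof}
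Put $M_0=\Delta q^{d+1}$ and $M_1=|\Phi_2|q^{d+2}\asymp q^{2d}$. Note that $M_0\mid M_1$.

\vskip+0.2cm
\noindent
({\bf a}) Suppose that $\Delta q^{2d}\le V$. Take $s=1$ and the solution $(\tau_0,\kappa_0)$ from Lemma \ref{Lint}. Define an integer $m$ by
$$
m\equiv\tau_0+\Gamma\kappa_0\pmod{M_0},\qquad 0\le m<M_0 .
$$
We look for a solution with $\kappa\equiv\kappa_0\pmod{KM_0}$ and $\tau=m-\Gamma\kappa$. Then (\ref{C1}) and (\ref{C3}) hold, while (\ref{C2}) becomes
$$
H(\kappa):=\kappa(m-\Gamma\kappa)-1+\alpha_0\equiv0\pmod{M_1}.
$$
Modulo $M_0$ we have $H(\kappa_0)\equiv0$ and $H'(\kappa_0)\equiv\tau_0-\Gamma\kappa_0$.

Let $\ell$ be a prime divisor of $M_1/M_0=q|\Phi_2|/\Delta$. By Lemma \ref{Lloc} it divides $M_0$. If $\ell\mid q$, then $H'(\kappa_0)\equiv\tau_0\not\equiv0\pmod\ell$. If $\ell\mid\Phi_2/\Delta$, then $\tau_0\equiv a$ and $a\kappa_0\equiv1\pmod\ell$, so $aH'(\kappa_0)\equiv a^2-\Gamma\not\equiv0\pmod\ell$, again by Lemma \ref{Lloc}.

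Hensel's lemma now provides a residue class of suitable $\kappa$ modulo $KM_1$. As $KM_1\ll V/\Delta$, this class contains a positive $\kappa\asymp V/\Delta$. Then $k\asymp V$, and $|y+\gamma k|=m/\Delta<q^{d+1}$ by (\ref{pard}).

\vskip+0.2cm
\noindent
({\bf b}) Suppose that $\Delta q^{2d}>V$. Put $Y=\Delta q^{2d+1/2}/V$, so that $q^{1/2}<Y\ll q^{3d-3/2}/V$. The number $Kq\Phi_2$ has only $O(1)$ prime divisors greater than $q^{1/2}$. So there is a prime $s\in[Y,2Y]$ which does not divide it. Take $(\tau_0,\kappa_0)$ from Lemma \ref{Lint}. Choose a positive $\kappa$ and then $\tau$ such that
$$
\kappa\equiv\kappa_0,\quad\tau\equiv\tau_0\pmod{KM_1},\qquad \kappa\asymp q^{2d+1/2},\qquad\left|\tau+\frac{\Gamma\kappa}{s^2}\right|\le KM_1 .
$$
This is again a solution. We have $k=\Delta\kappa\asymp sV$, and by (\ref{pard})
$$
|s^2y+\gamma k|\ll\frac{s^2q^{2d}}{\Delta}\asymp s\,\frac{q^{4d+1/2}}{V}.
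$$

In case ({\bf b}) we have $V\ll q^{3d-2}$, so $U\ge1$. The relation $U=o(V)$ follows in both cases from $\mu>5.4\,d$.
\end{proof}

\subsection{End of the proof}

Take the parameters from Lemma \ref{Lpar}. Since $|\gamma|\asymp1$ and $U=o(V)$, we deduce from (\ref{small}) that $|y|\asymp V/s$. Also $v=k-s\asymp sV$. By (\ref{par}) and (\ref{id}),
\begin{equation}\label{sized}
|u|\asymp|\alpha|\asymp V^2,\qquad Q=yv^2\bigl(1+O(V^{-2})\bigr),\qquad |Q|\asymp sV^3 .
\end{equation}
Put $z=v/Q$ and $r'=r+z$. By Lemma \ref{Lint} we have $r'\in\mathcal R$ and $W\in\mathbb{Z}^3$. Moreover
$$
|r'-r|\asymp V^{-2}=q^{-\mu},\qquad |W|\ll q^{-d}V^2=q^{\mu-d},\qquad q'\le q|Q| .
$$
So the first two conditions in (\ref{link}) hold.

To check the third, write $D=s^2+bkv$. By (\ref{id}) we have $\alpha v^2=D-kQ$. Using (\ref{Wz}), (\ref{id}), (\ref{sized}) and the relations $Qz=v$, $kv\asymp s^2V^2$, we obtain
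\begin{align*}
q^dQ^2\,W(r')&=D+(D-kQ)\bigl(bz+cz^2+O(|z|^3)\bigr)\\
&=s^2+(b^2-c)\,kvz+O(s^2V^{-2})\\
&=\frac{s^2y+\gamma k}{y}+O(s^2V^{-2}).
\end{align*}
By (\ref{small}) this is $O(s^2U/V)$. Consequently
$$
(q')^{\omega}\,|W(r')|\ll q^{2+\delta-d}\,s^{2+\delta}\,U\,V^{3\delta-1}.
$$

In case ({\bf a}) the right hand side equals $q^{3+\delta-\mu(1-3\delta)/2}$. The exponent is negative, since by (\ref{delta}) and $d\ge4$ we have
$$
\frac\mu2(1-3\delta)>10.8\cdot0.325>3+\delta .
$$

In case ({\bf b}) the right hand side is
$$
\ll q^{9d+3d\delta-(1+\delta)/2}\,V^{2\delta-4}=q^{\,d\left(8+4\delta-\frac2\delta\right)-\frac{1+\delta}2},
$$
and the exponent is negative by the first inequality in (\ref{delta}).

Thus (\ref{link}) holds in both cases, and Theorem \ref{T2} follows from Lemma \ref{Llink}. $\Box$

\end{document}
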